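\documentclass[pra,aps,showpacs]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Pretty lazy states, nearly lazy states and lazy states for bipartite systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far a bipartite state with a small entropy rate can be from
the lazy states. If no coupling of unit strength changes the entropy of $A$
faster than $\varepsilon\le 1/2$, the largest possible trace-norm distance is
of order $\sqrt{\varepsilon\ln\min\{n_A,1/\varepsilon\}}$, for all dimensions
$n_A,n_B\ge2$. So laziness is stable independently of the dimension, and the
logarithm cannot be removed, even for disentangled states with a qubit
environment. We also prove a converse bound, and obtain a quantitative
laziness-discord-entanglement hierarchy in every finite dimension.
\end{abstract}

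\pacs{03.65.Ud, 03.67.Mn, 03.65.Yz}
\maketitle

\section{Introduction}

Entanglement \cite{Horodecki2009} and discord \cite{Modi2012} classify
bipartite states by their structure. Laziness classifies them by their
dynamics. A state $\rho$ of $AB$ is lazy when no interaction with $B$ changes
the entropy of $A$ to first order in time, and this happens exactly when
$[\rho,\rho^A\otimes I]=0$ \cite{Rosario2011}. Xu solved this condition for two
qubits and placed the lazy, zero-discord and disentangled states in one
hierarchy diagram \cite{Xu2014a}. A later paper gave a criterion for all finite
dimensions and for two-mode Gaussian states \cite{Xu2014b}.

These criteria concern a rate that is exactly zero, and they describe a set of
measure zero \cite{Ferraro2010}. Small rates are much more common. Hutter and
Wehner showed that almost all states are ``pretty lazy'' when $B$ is large
enough, because $\rho^A$ is then very close to maximally mixed
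\cite{Hutter2012}. Other work bounds the largest rate over all states
\cite{Bravyi2007,VanAcoleyen2013,Stottmeister2026}. None of these results tells
us what a state with a small rate must look like. In this direction,
Rodr\'iguez-Rosario \emph{et al.} asked whether the trace norm of
$[\rho,\rho^A\otimes I]$ can be regarded as a distance to the lazy states
\cite{Rosario2011}. The problem resembles that of almost commuting matrices
\cite{Lin1997,Glebsky2010,Bansil2026}. Those results use other norms, however,
and do not require one matrix to remain the marginal of the other.

We show that the largest distance from the lazy states allowed by an entropy
rate at most $\varepsilon\le1/2$ is, up to universal constant factors,
\begin{gather}
\sqrt{\varepsilon\,\ln\min\{n_A,1/\varepsilon\}} \label{main}
\end{gather}
for every pair of dimensions $n_A,n_B\ge2$. To our knowledge, no
dimension-independent bound tending to zero with $\varepsilon$ was known. The
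same proof answers the question of Ref.~\cite{Rosario2011}.

Section 2 fixes the definitions. Section 3 treats a qubit $A$, with the best
constant. Section 4 proves the upper bound in Eq.~(\ref{main}). Section 5 shows
that the logarithm is needed and locates the leading constant. Section 6 proves
the lower bound for each pair of dimensions. Section 7 gives the converse, and
Section 8 collects the results in a hierarchy diagram.

\section{Lazy states, entropy rate, distance to lazy states}

Let $\rho$ be a state on $H^A\otimes H^B$, with finite dimensions
$n_A,n_B\ge2$, and let $\rho^A=\tr_B\rho$. Identity factors are often omitted,
and logarithms of operators are taken on their supports. The trace,
Hilbert--Schmidt and operator norms are $\|\cdot\|_1$, $\|\cdot\|_2$ and
$\|\cdot\|$. The letter $c$ and the constants in $O(\cdot)$ denote positive
universal constants.

Under a Hamiltonian $H$, the entropy of $A$ changes at the rate
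$-i\tr(H[\ln\rho^A,\rho])$ \cite{Rosario2011}. The largest rate with
$\|H\|\le1$ is therefore
\begin{gather}
\Gamma(\rho)=\|[\rho,\ln\rho^A]\|_1 .
\end{gather}
The state is lazy if $\Gamma(\rho)=0$, or equivalently if
$C_A(\rho)=[\rho,\rho^A]=0$. We define
\begin{gather}
\delta(\rho)=\min_{\tau\ \text{lazy}}\|\rho-\tau\|_1,\qquad
\omega(\varepsilon;n_A,n_B)=\sup\{\delta(\rho):\Gamma(\rho)\le\varepsilon\}.
\end{gather}
We call $\rho$ pretty lazy when $\Gamma$ is small, and nearly lazy when
$\delta$ is small. The supremum of $\omega(\varepsilon;n_A,n_B)$ over all
dimensions is $\omega(\varepsilon)$. When $\tau$ may be any nonnegative
multiple of a lazy state, we write $\delta_0$ and $\omega_0(\varepsilon)$.
Clearly $\omega_0\le\omega$.

A pinching is a map $Z\mapsto\sum_j\Pi_jZ\Pi_j$, where the orthogonal
projectors $\Pi_j$ sum to $I$. It increases none of the three norms. We use two
more elementary facts.

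First, let $O$ act on $H^B$ with $\|O\|\le1$. Then
$\|\tr_B(ZO)\|_1\le\|Z\|_1$. If $\tau$ is lazy, $\tr_B(\tau O)$ commutes with
$\tau^A$.

Second, let $F>0$ act on $H^A$, let $\chi$ be a state, and write
$\langle\cdot\rangle$ for the mean in $\chi^A$. Comparing a purification
$|\psi\rangle$ of $\chi$ with the normalized vector $F|\psi\rangle$ gives
\begin{gather}
\Big\|\chi-\frac{F\chi F}{\langle F^2\rangle}\Big\|_1
\le2\sqrt{1-\frac{\langle F\rangle^2}{\langle F^2\rangle}}
\le2\sqrt{\langle(I-F)^2\rangle}. \label{filter}
\end{gather}
The last step holds because the first radicand equals
$\min_t\langle(I-tF)^2\rangle$.

\section{Pretty lazy states of a qubit}

For two qubits put $x_i=\tr(\rho\,\sigma_i\otimes I)$ and
$T_{ij}=\tr(\rho\,\sigma_i\otimes\sigma_j)$, with $\sigma_i$ the Pauli
operators. Proposition 1 of Ref.~\cite{Xu2014a} says that $\rho$ is lazy if and
only if $\vec x=0$ or every column of $T$ is a multiple of $\vec x$. We begin
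with its quantitative form.

\medskip
\textbf{Proposition 1.} If $n_A=2$, then $\Gamma(\rho)\ge2\delta(\rho)^2$. The
constant $2$ is the best possible, already for disentangled 2-qubit states.
\medskip

\textbf{Proof.} If $\rho^A$ is pure or maximally mixed, $\rho$ is lazy.
Otherwise choose a basis with $\rho^A=(I+\sigma_3\tanh u)/2$ and $u>0$. The
state $\tau=(\rho+\sigma_3\rho\sigma_3)/2$ is lazy, so
\begin{gather}
\Gamma(\rho)=u\|[\rho,\sigma_3]\|_1=2u\|\rho-\tau\|_1\ge2u\,\delta(\rho).
\end{gather}
The filter $F=(\rho^A)^{-1/2}$ makes the marginal maximally mixed, and so it
also produces a lazy state. Then Eq.~(\ref{filter}) gives
$\delta(\rho)\le\sqrt{2-2/\cosh u}\le u$, and the inequality follows.

For $0<a\le1/3$ consider the disentangled state
\begin{gather}
\rho_a=\tfrac14\left(I\otimes I+a\,\sigma_3\otimes I
+a\,\sigma_1\otimes\sigma_1+a\,\sigma_3\otimes\sigma_3\right). \label{rhoa}
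\end{gather}
It has $\Gamma(\rho_a)=2a\operatorname{artanh}a$. A lazy 2-qubit state $\tau$
has $\vec x=0$, or else a correlation matrix $T$ of rank at most one. In the
first case $\|\rho_a-\tau\|_1\ge\|\rho_a^A-\tau^A\|_1=a$. In the second,
$\|\rho_a-\tau\|_1\ge\|\operatorname{diag}(a,0,a)-T\|\ge a$. Hence
$\Gamma/\delta^2\to2$ as $a\to0$. $\square$

\medskip
We shall also need $\rho_a$ embedded in larger spaces $H^A$ and $H^B$, where
there are more lazy states. Let $\tau$ be one of them, and put
$\Delta=\|\rho_a-\tau\|_1$. Extend $\sigma_1$ by zero. The operator
$S=\tr_B[\tau(I\otimes\sigma_1)]$ is within $\Delta$ of $a\sigma_1/2$. Take a
common unit eigenvector $v$ of $S$ and $\tau^A$ belonging to the largest
eigenvalue of $S$. Its two components in the original qubit satisfy
$a|v_0v_1|\ge a/2-2\Delta$.

If $\tau^Av=\lambda v$, then $\|(\rho_a^A-\lambda)v\|\le\Delta$, and the
Cauchy--Schwarz inequality gives
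\begin{gather}
a|v_0v_1|=\big|(\tfrac{1+a}2-\lambda)v_0v_1-(\tfrac{1-a}2-\lambda)v_1v_0\big|
\le\Delta .
\end{gather}
Thus in all dimensions
\begin{gather}
\delta(\rho_a)\ge a/6,\qquad\Gamma(\rho_a)\le4a^2,\qquad
\|C_A(\rho_a)\|_1=a^2. \label{base}
\end{gather}

\section{Pretty lazy states are nearly lazy}

In higher dimensions we cut the spectrum of $\ln\rho^A$ into short intervals,
remove the coherence between the intervals, and flatten $\rho^A$ inside each of
them. Averaging over the position of spectral cuts goes back to Connes
\cite{Connes1976}, and Vidick used it to round almost synchronous correlations
\cite{Vidick2021}. Those arguments work in the Hilbert--Schmidt norm. The
optimal bound here needs a direct estimate in the trace norm.

Let $K$ be Hermitian on $H^A$, and let $w>0$. For $s\in[0,w)$, let
$\mathcal P_s$ be the pinching by the spectral projectors of $K$ for the
intervals $[s+jw,s+(j+1)w)$, $j\in\mathbb Z$. We write $\mathbb E$ for the
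uniform average over $s$.

\medskip
\textbf{Lemma 1.} Let $\rho$ be a state with $\|[K,\rho]\|_1\le\varepsilon$,
where $\varepsilon>0$.

(i) If $w\ge\varepsilon$, then
$\mathbb E\|\rho-\mathcal P_s\rho\|_1\le(\varepsilon/w)[\ln(w/\varepsilon)+4]$.

(ii) For some $s$,
$\|\rho-\mathcal P_s\rho\|_1\le(2\varepsilon/w)(\ln n_A+3)$.
\medskip

\textbf{Proof.} Let $Q_t$ be the spectral projector of $K$ for $[t,\infty)$,
and let $P_t=I-Q_t$. The map $\mathcal P_s$ is the product of the pinchings by
$\{P_t,Q_t\}$ over $t\in s+w\mathbb Z$. Telescoping this product gives, for
Hermitian $Z$,
\begin{gather}
\|Z-\mathcal P_sZ\|_1\le2\sum_{t\in s+w\mathbb Z}\|Q_tZP_t\|_1. \label{tele}
\end{gather}

For any $Z$ and $u>0$, define $Z^{(u)}$ by multiplying the block of $Z$ between
the eigenvalues $\lambda,\lambda'$ of $K$ by $e^{-u|\lambda-\lambda'|}$. For
$g\ge0$, let $T_g$ be the set of real $t$ at distance at least $g$ from the
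spectrum of $K$. We claim that
\begin{gather}
2\int_{T_g}\|Q_tZ^{(u)}P_t\|_1\,dt\le\frac{e^{-2ug}}{u}\|Z\|_1. \label{damp}
\end{gather}
By the singular value decomposition, it is enough to take
$Z=|\phi\rangle\langle\psi|$ with unit vectors. The integrand is then
$\|e^{-u(K-t)}Q_t\phi\|\,\|e^{-u(t-K)}P_t\psi\|$. The square of either factor
has integral at most $\int_g^\infty e^{-2ur}dr=e^{-2ug}/(2u)$ over $T_g$. The
Cauchy--Schwarz inequality proves the claim.

For $u\le v$, comparing blocks shows that
$Q_t(\rho^{(u)}-\rho^{(v)})P_t=\int_u^vQ_t[K,\rho]^{(r)}P_t\,dr$. So
Eq.~(\ref{damp}) gives
\begin{gather}
2\int_{T_g}\|Q_t(\rho^{(u)}-\rho^{(v)})P_t\|_1\,dt
\le\varepsilon\int_u^ve^{-2rg}\,\frac{dr}r. \label{scales}
\end{gather}

Now fix $u=1/w$ and put $\tilde\rho=2\rho^{(u)}-\rho^{(2u)}$. The Fourier
transform of $e^{-u|\lambda|}$ shows that
\begin{gather}
\tilde\rho=\int_{\mathbb R} f(r)\,e^{irK}\rho e^{-irK}dr,\qquad
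f(r)=\frac{2u}\pi\Big(\frac1{u^2+r^2}-\frac1{4u^2+r^2}\Big).
\end{gather}
Here $f$ is a probability density with $\int|r|f(r)dr=(2u/\pi)\ln4\le u$. Since
$\|e^{irK}\rho e^{-irK}-\rho\|_1\le\varepsilon|r|$, we get
$\|\rho-\tilde\rho\|_1\le\varepsilon/w$. With Eq.~(\ref{tele}) this yields
\begin{gather}
\|\rho-\mathcal P_s\rho\|_1\le\frac{2\varepsilon}w
+2\sum_{t\in s+w\mathbb Z}\|Q_t\tilde\rho P_t\|_1. \label{cuts}
\end{gather}
Write
$\tilde\rho=(\rho^{(u)}-\rho^{(2u)})+(\rho^{(u)}-\rho^{(v)})+\rho^{(v)}$. Then
Eqs.~(\ref{damp}) and (\ref{scales}) give
\begin{gather}
2\int_{T_g}\|Q_t\tilde\rho P_t\|_1\,dt
\le\varepsilon\ln2+\varepsilon\int_u^ve^{-2rg}\frac{dr}r+\frac1v. \label{total}
\end{gather}

For (i), take $g=0$ and $v=1/\varepsilon$. The average of Eq.~(\ref{cuts}) is
at most $(\varepsilon/w)[\ln(w/\varepsilon)+3+\ln2]$.

For (ii), take $g=w/(4n_A)$ and let $v\to\infty$. The right side of
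Eq.~(\ref{total}) becomes at most $\varepsilon[\ln(4n_A)+1/e]$. The shifts with
$s+w\mathbb Z\subset T_g$ have measure at least $w-2gn_A=w/2$. Averaging
Eq.~(\ref{cuts}) over these shifts proves (ii), because $1+\ln4+1/e<3$.
$\square$

\medskip
\textbf{Proposition 2.} If $\Gamma(\rho)\le\varepsilon$ with
$0<\varepsilon\le1/2$, there is a lazy state $\tau$ such that
\begin{gather}
\|\rho-\tau\|_1\le6\sqrt{\varepsilon\ln\min\{n_A,1/\varepsilon\}}. \label{upper}
\end{gather}
It is obtained by a pinching and a filter on $A$, so it is disentangled
whenever $\rho$ is. Moreover, as $\varepsilon\to0$,
\begin{gather}
\omega(\varepsilon)\le(3^{-1/4}+o(1))\sqrt{\varepsilon\ln(1/\varepsilon)},\qquad
\omega_0(\varepsilon)\le(2^{-1/2}+o(1))\sqrt{\varepsilon\ln(1/\varepsilon)}.
\label{upperconst}
\end{gather}

\textbf{Proof.} Restrict $H^A$ to the support of $\rho^A$, and take
$K=\ln\rho^A$. Let $\bar K$ be obtained by moving each eigenvalue of $K$ to the
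midpoint of its interval. Put
\begin{gather}
M=K-\bar K,\qquad F=e^{-M/2},\qquad\tau_0=F(\mathcal P_s\rho)F,\qquad
\tau=\tau_0/\tr\tau_0 .
\end{gather}
The pinching leaves $\rho^A$ unchanged, so $\tau_0^A=e^{\bar K}$. This is a
scalar on each block of $\tau_0$, hence $\tau$ is lazy. Since $\|M\|\le w/2$,
Eq.~(\ref{filter}) gives
\begin{gather}
\|\mathcal P_s\rho-\tau\|_1\le e^{w/4}\sqrt{\langle M^2\rangle}\le e^{w/4}w/2.
\label{flat}
\end{gather}

Let $\ell=\ln\min\{n_A,1/\varepsilon\}\ge\ln2$ and $w=3\sqrt{\varepsilon\ell}$.
Then $\varepsilon\le w\le3/\sqrt e$ and $e^{w/4}<1.6$. According to which term
attains the minimum, one of the two parts of Lemma 1 gives an $s$ with
$\|\rho-\mathcal P_s\rho\|_1\le(2\varepsilon/w)(\ell+3)$. So
\begin{gather}
\|\rho-\tau\|_1\le\Big[2.4+\frac23\Big(1+\frac3{\ln2}\Big)\Big]
\sqrt{\varepsilon\ell}\le6\sqrt{\varepsilon\ell}.
\end{gather}

For Eq.~(\ref{upperconst}), put $L=\ln(1/\varepsilon)$ and
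$w=\alpha\sqrt{\varepsilon L}$ with $\alpha$ fixed. By Lemma 1(i), the pinching
costs at most $(1/(2\alpha)+o(1))\sqrt{\varepsilon L}$ on average. Each
eigenvalue of $M$ is uniformly distributed on $[-w/2,w/2]$, so
$\mathbb E\langle M^2\rangle=w^2/12$. Then Eq.~(\ref{flat}) with
$\alpha=3^{1/4}$ gives the bound on $\omega$.

For $\omega_0$ we use $\tau_0$. Let $r=\lceil w^{-1/2}\rceil$, and let
$\mathcal P'$ be the finer pinching with cuts at $s+(w/r)\mathbb Z$. Lemma 1(i)
gives $\mathbb E\|\mathcal P_s\rho-\mathcal P'\rho\|_1=O(rw)$. The map
$Z\mapsto FZF-Z$ has norm $O(w)$. Also, $M$ is within $w/r$ of an operator that
is a scalar on each fine block, and that operator commutes with
$\mathcal P'\rho$. Therefore
\begin{gather}
\mathbb E\|\tau_0-\mathcal P_s\rho\|_1
\le\mathbb E\langle|M|\rangle+O(w^2+w/r+rw^2)=w/4+O(w^{3/2}).
\end{gather}
Taking $\alpha=\sqrt2$ finishes the proof. $\square$

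\section{Some disentangled states that need the logarithm}

A lower bound must hold against every lazy state $\tau$, whatever the
eigenvectors of $\tau^A$ are. We choose $\rho$ so that the eigenspaces of any
nearby $\tau^A$ are almost spanned by vectors of one fixed basis. They then
define a coloring of that basis, and the problem becomes combinatorial.

Let $m\ge2$ be an integer and $N=m^2$. We call $x=1,\dots,N$ sites, and put
\begin{gather}
\xi_x=\frac1N\Big(x-\frac{N+1}2\Big),\qquad
b_m=m\big(\sqrt{\ln m+4}-2\big)-\ln m .
\end{gather}
Note that $b_m\sim m\sqrt{\ln m}$ for large $m$.

\medskip
\textbf{Lemma 2.} Give each site a color $j(x)$, and each color a real number
$y_j$. Call an unordered pair of sites mixed if its two colors differ.

(i) There is a set $\mathcal M$ of disjoint mixed pairs, all at odd distances,
such that
\begin{gather}
\sum_{x\ \text{unmatched}}|\xi_x-y_{j(x)}|
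+\sum_{\{x,x'\}\in\mathcal M}\frac2{|x-x'|}\ge b_m .
\end{gather}

(ii) We also have
\begin{gather}
\sum_x|\xi_x-y_{j(x)}|+\sum_{\{x,x'\}\ \text{mixed}}\frac8{(x-x')^2}\ge b_m .
\end{gather}

\textbf{Proof.} Define the defect of a set of sites as its size minus the size
of its largest color class. Adding one site raises the defect by $0$ or $1$.
Cut the sites into intervals from left to right, closing an interval as soon as
its defect reaches $2m$. Call such intervals complete. Only the last interval
can be incomplete. We first show that each complete interval contributes at
least $\ln m$ to the sum over pairs.

For (i), remove $m$ times a mixed pair whose sites are neighbors among the
remaining sites of the interval, and put it in $\mathcal M$. Such a pair exists
while the defect is positive, and each removal lowers the defect by at most
$2$. The sites lying between the two members of the $i$th pair form whole
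earlier pairs. Its distance is thus odd and at most $2i-1$, and
$\sum_{i\le m}2/(2i-1)\ge\ln m$.

For (ii), we claim that for each integer $1\le r\le m$ the interval contains at
least $r^2$ mixed pairs at distance less than $2r$. Consider its windows of
$2r$ consecutive sites. If in some window no color occurs more than $r$ times,
that window contains at least $r^2$ mixed pairs. Otherwise each window has a
strict majority color. Neighboring windows cover only $2r+1$ sites, so this
color is the same for all windows. At least $2m$ sites have other colors, and
each shares a window with more than $r$ sites of the majority color. This
proves the claim. For $i\le m^2$, the $i$th shortest mixed pair therefore has
distance less than $2\lceil\sqrt i\rceil\le4\sqrt i$, and
$\sum_{i\le m^2}8/(16i)\ge\ln m$.

Next, an interval with $zm$ sites has at least $zm-3m$ unmatched sites of one
color. The distances of $q\ge1$ distinct integers from a real number add up to
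at least $(q-1)^2/4$. So in both cases the interval contributes at least
$(z-4)_+^2/4$ to the sum over sites, where $t_+=\max\{t,0\}$.

Put $\beta=\sqrt{\ln m+4}-2$, so that $\beta^2+4\beta=\ln m$. Then
\begin{gather}
\tfrac14(z-4)_+^2+\ln m\ge\beta(z-4)-\beta^2+\ln m=\beta z .
\end{gather}
The values of $z$ add up to $m$, and at most one interval lacks the term
$\ln m$. Summing over the intervals gives $b_m$. $\square$

\medskip
On $\mathbb C^N$ let $X=\sum_x\xi_x|x\rangle\langle x|$. Let $R'$ have entries
$i/(x-x')$ off the diagonal and zeros on it. Let $R$ keep only the entries with
$x-x'$ odd. These are the Hilbert-type matrices behind the logarithmic growth
of triangular truncation \cite{Kwapien1970}. They are Hermitian Toeplitz
matrices, whose symbols are a sawtooth and a square wave of amplitudes $\pi$
and $\pi/2$. Their commutators with $X$ have the entry $i/N$ wherever they
themselves are nonzero. Hence
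\begin{gather}
\|X\|\le\tfrac12,\quad\|R\|\le\tfrac\pi2,\quad\|R'\|\le\pi,\quad
\|[X,R]\|_1\le1,\quad\|[X,R']\|_1\le2 . \label{norms}
\end{gather}
From now on $0<\eta\le1/10$. The power series of the logarithm gives
\begin{gather}
\|[\ln(I+\eta X),Z]\|_1\le\frac{\eta}{1-\eta/2}\|[X,Z]\|_1. \label{series}
\end{gather}

Let $H^A=\mathbb C^N$, and let $H^B$ have the orthonormal basis
$|1\rangle,\dots,|N\rangle,|+\rangle,|-\rangle$. Consider
\begin{gather}
\rho=\frac1{2N}\sum_x|x\rangle\langle x|\otimes|x\rangle\langle x|
+\frac1{4N}\sum_\pm(I+2\eta X\pm2\eta R)\otimes|\pm\rangle\langle\pm| .
\label{state1}
\end{gather}
This is a disentangled state with $\rho^A=(I+\eta X)/N$. By Eqs.~(\ref{norms})
and (\ref{series}),
\begin{gather}
\Gamma(\rho)\le\frac{\eta^2}{m^2(1-\eta/2)}. \label{rate1}
\end{gather}

\medskip
\textbf{Proposition 3.} The state in Eq.~(\ref{state1}) has
$\delta_0(\rho)\ge\eta b_m/[m^2(1+21\eta)]$. Consequently, as
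$\varepsilon\to0$,
\begin{gather}
\frac{\omega_0(\varepsilon)}{\sqrt{\varepsilon\ln(1/\varepsilon)}}\to2^{-1/2},
\qquad
2^{-1/2}-o(1)\le\frac{\omega(\varepsilon)}{\sqrt{\varepsilon\ln(1/\varepsilon)}}
\le3^{-1/4}+o(1).
\end{gather}

\textbf{Proof.} Let $\tau$ be a nonnegative multiple of a lazy state, and put
$\Delta=\|\rho-\tau\|_1$. Write $N\tau^A=I+\eta Y$, with spectral decomposition
$Y=\sum_jy_j\Pi_j$. Color the site $x$ by an index $j(x)$ that maximizes
$q_{xj}=\langle x|\Pi_j|x\rangle$, and put $e_x=\sqrt{1-q_{xj(x)}}$.

Let $\mathcal P$ be the pinching by $\{\Pi_j\}$. It fixes $\tau$, so
$\|\rho-\mathcal P\rho\|_1\le2\Delta$. The operator
$|x\rangle\langle x|-\mathcal P(|x\rangle\langle x|)$ has squared
Hilbert--Schmidt norm $1-\sum_jq_{xj}^2\ge e_x^2$, hence trace norm at least
$e_x$. The first sum in Eq.~(\ref{state1}) now gives
\begin{gather}
\sum_xe_x\le4N\Delta . \label{ex1}
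\end{gather}

Put $V=\sum_x\Pi_{j(x)}|x\rangle\langle x|$. If $D_j$ projects onto the sites
of color $j$, then $V^\dagger V=\sum_jD_j\Pi_jD_j\le I$. Also
$\|V-I\|_1\le\sum_xe_x$, so
\begin{gather}
\|V^\dagger RV-R\|_1\le\pi\sum_xe_x . \label{VR}
\end{gather}
Let $\Pi^\perp=I-\Pi_{j(x)}$. Since $(X-\xi_x)|x\rangle=0$,
\begin{gather}
\langle x|V^\dagger(X-Y)V|x\rangle=(\xi_x-y_{j(x)})(1-e_x^2)
+\langle x|\Pi^\perp(X-\xi_x)\Pi^\perp|x\rangle . \label{diag}
\end{gather}
Let $y_j'$ be the point of $[-1/2,1/2]$ closest to $y_j$. The modulus of
Eq.~(\ref{diag}) is at least $|\xi_x-y'_{j(x)}|-2e_x^2$.

Take $\mathcal M$ from Lemma 2(i), applied to the numbers $y'_j$. Let $W_0$ be
diagonal, equal to the sign of Eq.~(\ref{diag}) on the unmatched sites and zero
elsewhere. Let $W_1$ have the entries $R_{xx'}/|R_{xx'}|$ for
$\{x,x'\}\in\mathcal M$, and zeros elsewhere. With
$O=|+\rangle\langle+|-|-\rangle\langle-|$, define
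\begin{gather}
W=V(W_0\otimes I+W_1\otimes O)V^\dagger .
\end{gather}
The supports of $W_0$ and $W_1$ are orthogonal, so $\|W\|\le1$.

We have $N\tr_B(\rho O)=\eta R$. The operator $S=N\tr_B(\tau O)$ commutes with
every $\Pi_j$, so the entries of $V^\dagger SV$ vanish on mixed pairs.
Therefore
\begin{gather}
N\Delta\ge N\tr[W(\rho-\tau)]
=\eta\tr[W_0V^\dagger(X-Y)V]+\eta\tr[W_1V^\dagger RV]
\ge\eta b_m-(2+\pi)\eta\sum_xe_x .
\end{gather}
Together with Eq.~(\ref{ex1}), this proves the bound on $\delta_0$.

Now fix $\eta$ and take $m=\lceil\eta/\sqrt{\varepsilon(1-\eta/2)}\,\rceil$.
Then $\Gamma(\rho)\le\varepsilon$ by Eq.~(\ref{rate1}), and
$\ln m\sim\frac12\ln(1/\varepsilon)$. So
\begin{gather}
\liminf_{\varepsilon\to0}
\frac{\omega_0(\varepsilon)}{\sqrt{\varepsilon\ln(1/\varepsilon)}}
\ge\frac{\sqrt{1-\eta/2}}{\sqrt2\,(1+21\eta)} .
\end{gather}
Let $\eta\to0$, and use $\omega_0\le\omega$ and Eq.~(\ref{upperconst}).
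$\square$

\section{Some disentangled states with a qubit environment}

In Eq.~(\ref{state1}) the environment fixes the basis by holding a copy of it.
A single qubit can do the same job if we use a spectral gap. Spectral gaps were
used in a related way for almost commuting matrices by Ioana \cite{Ioana2021}.

We need two standard facts about $SL_2(\mathbb F_p)$ for odd primes $p$. First,
it has $(p-3)/2$ inequivalent irreducible representations of dimension $p+1$
\cite{Fulton1991}. Second, let $g_1,g_2$ be the upper and lower unitriangular
matrices with off-diagonal entry $1$. By Selberg's theorem
\cite{Lubotzky1994}, there is a constant $\kappa$, independent of $p$, such
that every vector $\phi$ in every unitary representation is within
$\kappa(\|g_1\phi-\phi\|+\|g_2\phi-\phi\|)$ of an invariant vector.

On $\mathbb C^N\otimes\mathbb C^k$ write $E_x=|x\rangle\langle x|\otimes I$.

\medskip
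\textbf{Lemma 3.} There are an integer $k\in[6N,24N]$ and Hermitian $G_1,G_2$
on $\mathbb C^N\otimes\mathbb C^k$, of norm at most one and commuting with all
$E_x$, with the following property. The Hilbert--Schmidt distance of any
operator $U$ from the span of the $E_x$ is $O(\gamma)$, where
$\gamma=\|[U,G_1]\|_2+\|[U,G_2]\|_2$.
\medskip

\textbf{Proof.} By Bertrand's postulate there is a prime $p$ with
$2N+3\le p\le4N+3$. Let $u,v$ represent $g_1,g_2$ in a direct sum of $N$
inequivalent irreducible representations of dimension $p+1$. On three copies of
this space, so that $k=3(p+1)$, put
\begin{gather}
G_1=\begin{pmatrix}-I&0&0\\0&0&0\\0&0&I\end{pmatrix},\qquad
G_2=\frac13\begin{pmatrix}\operatorname{Re}v&I&u\\
I&\operatorname{Im}v&I\\u^\dagger&I&0\end{pmatrix}.
\end{gather}
Let $U'=\operatorname{diag}(U_1,U_2,U_3)$ be the block diagonal part of $U$.
Then $\|U-U'\|_2\le\|[U,G_1]\|_2$, so $\|[U',G_2]\|_2\le2\gamma$. Among the
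blocks of $3[U',G_2]$ are
\begin{gather}
U_1-U_2,\quad U_2-U_3,\quad U_1u-uU_3,\quad
[U_1,\operatorname{Re}v],\quad[U_2,\operatorname{Im}v].
\end{gather}
Hence $U$ is within $O(\gamma)$ of $\operatorname{diag}(U_1,U_1,U_1)$, and
$U_1$ commutes with $u$ and $v$ up to $O(\gamma)$. Apply Selberg's theorem to
the action by conjugation. It puts $U_1$ within $O(\gamma)$ of the commutant of
the representation. By Schur's lemma, this commutant is spanned by the
projectors onto the $N$ summands. $\square$

\medskip
Let $n=Nk\le24m^4$ and $E=\sum_xE_x$, and let $X,R'$ act on the factor
$\mathbb C^N$. Consider
\begin{gather}
\rho=\frac1{2n}\Big[(E+\eta X)\otimes I+\tfrac15G_1\otimes\sigma_1
+\tfrac15G_2\otimes\sigma_2+\eta R'\otimes\sigma_3\Big]. \label{state2}
\end{gather}
For Hermitian $Z$ we have
$\|Z\|I+Z\otimes\sigma_i=\sum_\pm(\|Z\|I\pm Z)\otimes(I\pm\sigma_i)/2$. Since
$2/5+\pi\eta+\eta/2<1$, it follows that $\rho$ is a disentangled state. Its
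marginal is $(E+\eta X)/n$, which commutes with $G_1$ and $G_2$. So
Eqs.~(\ref{norms}) and (\ref{series}) give
\begin{gather}
\Gamma(\rho)\le\frac{4\eta^2}{m^2},\qquad
\|C_A(\rho)\|_1\le\frac{2\eta^2}{nm^2}. \label{rate2}
\end{gather}

Embed $\rho$ in any spaces with $n_A\ge n$ and $n_B\ge2$. Let $\tau$ be a lazy
state there, with $\Delta=\|\rho-\tau\|_1$ and spectral decomposition
$n\tau^A=\sum_j(1+\eta y_j)\Pi_j$. Put $q_{xj}=\tr(E_x\Pi_j)/k$, and define
$j(x)$, $e_x$ and $y_j'$ as in Section 5. Then $V=\sum_x\Pi_{j(x)}E_x$
satisfies $\|V\|\le1$ and $\|V-E\|_2^2=k\sum_xe_x^2$.

We first bound the $e_x$. For any choice of signs, $U=\sum_j\pm\Pi_j$ commutes
with $\tau$. Taking partial traces against $\sigma_1$, $\sigma_2$ and $I$ gives
\begin{gather}
\|[U,G_i]\|_2^2\le2\|[U,G_i]\|_1\le20n\Delta,\qquad
\|[U,E+\eta X]\|_1\le2n\Delta .
\end{gather}
The last commutator has the corner $(I-E)U(E+\eta X)$. Therefore
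$\|(I-E)UE\|_2^2\le\|(I-E)UE\|_1\le4n\Delta$. By Lemma 3 applied to $EUE$, the
squared distance of $UE$ from the span of the $E_x$ is $O(n\Delta)$. This
squared distance equals $n-k\sum_x(\sum_j\pm q_{xj})^2$. Averaging over
independent uniform signs, we get
\begin{gather}
\sum_xe_x^2\le\sum_x\Big(1-\sum_jq_{xj}^2\Big)=O(N\Delta). \label{ex2}
\end{gather}

Next, $(n\rho^A-1-\eta\xi_x)E_x=0$ and $\|n\rho^A-1-\eta\xi_x\|\le2$. As in
Eq.~(\ref{diag}), the number $N\tr[E_xV^\dagger(\rho^A-\tau^A)V]$ then differs
from $\eta(\xi_x-y_{j(x)})(1-e_x^2)$ by at most $2e_x^2$. Summing the moduli
gives
\begin{gather}
\eta\sum_x|\xi_x-y'_{j(x)}|\le N\Delta+3\sum_xe_x^2=O(N\Delta). \label{sites2}
\end{gather}

Finally, let $Z$ keep only the entries of $R'$ on mixed pairs. It is $R'$ minus
a pinching of $R'$, so $\|Z\|\le2\pi$. Moreover,
\begin{gather}
\tr(ZR')=\|Z\|_2^2=2k\sum_{\text{mixed}}(x-x')^{-2},\qquad
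\|V^\dagger R'V-R'\|_2\le2\pi\|V-E\|_2 .
\end{gather}
The operator $S=n\tr_B[\tau(I\otimes\sigma_3)]$ commutes with every $\Pi_j$, so
$\tr(ZV^\dagger SV)=0$. Also $\|\eta R'-S\|_1\le n\Delta$. Hence
\begin{gather}
2\pi n\Delta\ge\eta\tr(ZV^\dagger R'V)
\ge\eta\big(\|Z\|_2^2-2\pi\|Z\|_2\|V-E\|_2\big)
\ge\eta\big(\tfrac12\|Z\|_2^2-2\pi^2\|V-E\|_2^2\big).
\end{gather}
Dividing by $k$ and using Eq.~(\ref{ex2}), we find
$\eta\sum_{\text{mixed}}(x-x')^{-2}=O(N\Delta)$. With Eq.~(\ref{sites2}) and
Lemma 2(ii), this says that $\eta b_m=O(N\Delta)$. So there is a universal
$m_0\ge2$ such that
\begin{gather}
\delta(\rho)\ge c\,\frac{\eta\sqrt{\ln m}}m\qquad\text{for }m\ge m_0 .
\label{lower2}
\end{gather}
We can now prove the main result.

\medskip
\textbf{Proposition 4.} For all $n_A,n_B\ge2$ and $0<\varepsilon\le1/2$,
\begin{gather}
c\sqrt{\varepsilon\ln\min\{n_A,1/\varepsilon\}}
\le\omega(\varepsilon;n_A,n_B)
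\le6\sqrt{\varepsilon\ln\min\{n_A,1/\varepsilon\}} .
\end{gather}
The lower bound holds already for disentangled states.
\medskip

\textbf{Proof.} The upper bound is Proposition 2. Put
$\mu=\min\{n_A,1/\varepsilon\}$ and $m=\lfloor(\mu/25)^{1/4}\rfloor$.

If $m\ge m_0$, use Eq.~(\ref{state2}) with $\eta=m\sqrt\varepsilon/2$. This is
allowed, because $n\le24m^4\le n_A$ and $\eta\le1/(10m)$. By
Eqs.~(\ref{rate2}) and (\ref{lower2}), $\Gamma\le\varepsilon$ and
$\delta\ge(c/2)\sqrt{\varepsilon\ln m}$. Here $\ln m$ is comparable to
$\ln\mu$.

If $m<m_0$, then $\mu$ is bounded by a universal constant. In this case use
Eq.~(\ref{base}) with $a=\sqrt\varepsilon/3$. $\square$

\medskip
The question of Ref.~\cite{Rosario2011} is about $C_A$, which contains no
logarithm. Its norm also controls the distance, but only with a factor that
grows with the dimension.

\medskip
\textbf{Proposition 5.} Every state satisfies
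$\delta(\rho)^2\le16n_A(\ln n_A+3)\|C_A(\rho)\|_1$. For all $n_A,n_B\ge2$, some
disentangled state that is not lazy has
$\delta(\rho)^2\ge c\,n_A\ln n_A\,\|C_A(\rho)\|_1$.
\medskip

\textbf{Proof.} We may assume that $\rho$ is not lazy. Use Lemma 1(ii) with
$K=\rho^A$. Let $\rho^A+\Theta$ be obtained by moving each eigenvalue of
$\rho^A$ to the right end of its interval, so that $0\le\Theta\le wI$. The
state $(\mathcal P_s\rho+\Theta\otimes\rho^B)/(1+\tr\Theta)$ is lazy, and it is
within $2n_Aw$ of $\mathcal P_s\rho$. Thus
\begin{gather}
\delta(\rho)\le2n_Aw+\frac2w(\ln n_A+3)\|C_A(\rho)\|_1 ,
\end{gather}
and we minimize over $w$.

For the second statement let $m=\lfloor(n_A/24)^{1/4}\rfloor$. If $m\ge m_0$,
use Eqs.~(\ref{rate2}) and (\ref{lower2}), together with $n\ge6m^4$. Otherwise
use Eq.~(\ref{base}). $\square$

\section{Nearly lazy states are pretty lazy}

Hutter and Wehner bounded the rate by $O(n_A\|\rho^A-I/n_A\|_1)$ when this norm
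is at most $1/n_A$ \cite{Hutter2012}. We now give a bound that holds near every
lazy state. Put $d=\min\{n_A,n_B\}$. Stottmeister proved that the entangling
rate of a unit-norm Hamiltonian on $AB$, with any ancillas, is at most
$2\ln d+1$ \cite{Stottmeister2026}. Applied to a purification of $\rho$, this
says that
\begin{gather}
\Gamma(\rho)\le2\ln d+1 . \label{sie}
\end{gather}
We combine it with the method of Alicki, Fannes and Winter
\cite{Alicki2004,Winter2016}. A continuity bound for a related quantity, the
modular commutator, is given in Ref.~\cite{Yang2026}.

\medskip
\textbf{Proposition 6.} If $\rho,\tau$ are states with
$\|\rho-\tau\|_1=\Delta$, then
$|\Gamma(\rho)-\Gamma(\tau)|\le\sqrt{32\Delta}+(2\ln d+1)\Delta$. In
particular,
\begin{gather}
\Gamma(\rho)\le\sqrt{32\,\delta(\rho)}+(2\ln d+1)\,\delta(\rho). \label{conv}
\end{gather}

\textbf{Proof.} For $P\ge0$ on $H^A\otimes H^B$, put $\Omega(P)=[P,\ln P^A]$.
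This map is homogeneous of degree one. Let $P,Q\ge0$ and $S=P+Q$. Then
\begin{gather}
\Omega(S)-\Omega(P)-\Omega(Q)=[P,L_P]+[Q,L_Q],\qquad L_P=\ln S^A-\ln P^A,
\end{gather}
with $L_Q$ defined in the same way.

Let $p_i,\phi_i$ be the nonzero eigenvalues and the corresponding eigenvectors
of $P^A$, and let $s_j,\psi_j$ be those of $S^A$. Using
$\ln^2t\le t+1/t-2$ and $P^A\le S^A$, we find
\begin{gather}
\tr(P^AL_P^2)=\sum_{ij}p_i|\langle\phi_i|\psi_j\rangle|^2\ln^2\frac{s_j}{p_i}
\le\tr S+\tr[P^A(S^A)^{-1}P^A]-2\tr P\le\tr Q .
\end{gather}
So $\|[P,L_P]\|_1\le2\|P^{1/2}\|_2\|P^{1/2}L_P\|_2\le2\sqrt{\tr P\tr Q}$. The
same holds for $Q$, hence
\begin{gather}
\|\Omega(P+Q)-\Omega(P)-\Omega(Q)\|_1\le4\sqrt{\tr P\tr Q}. \label{quasi}
\end{gather}
Write $\rho-\tau=Z_+-Z_-$ with $Z_\pm\ge0$ and $\tr Z_\pm=\Delta/2$. Apply
Eq.~(\ref{quasi}) to both sides of $\rho+Z_-=\tau+Z_+$, and bound
$\|\Omega(Z_\pm)\|_1$ by Eq.~(\ref{sie}). $\square$

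\medskip
Both terms in Eq.~(\ref{conv}) are needed. For $2\le r\le d$, let $\Phi_r$ be
the projector onto $r^{-1/2}\sum_{i=0}^{r-1}|ii\rangle$, which is lazy. The
state $(r\Phi_r+|00\rangle\langle00|)/(r+1)$ has
\begin{gather}
\delta\le\frac2{r+1},\qquad\Gamma=\frac{2\sqrt{r-1}}{r+1}\ln2 .
\end{gather}
For $0<q\le1/4$, the pure state
$\sqrt{1-q}\,|00\rangle+\sqrt{q/(d-1)}\sum_{i=1}^{d-1}|ii\rangle$ has
\begin{gather}
\delta\le2\sqrt q,\qquad
\Gamma=2\sqrt{q(1-q)}\,\ln\frac{(d-1)(1-q)}q\ge\sqrt{3q}\,\ln d .
\end{gather}
So for $2/(d+1)\le t\le1$, the largest rate among the states with $\delta\le t$
is of order $\sqrt t+t\ln d$.

\section{Summary: a quantitative hierarchy diagram}

For $0<\Gamma\le1/2$, Proposition 2 gives
$\delta^2\le36\Gamma\ln(1/\Gamma)\le36\sqrt\Gamma$, and hence
$\ln(1/\Gamma)\le4\ln(6/\delta)$. Together with Proposition 6, this shows that
every state that is not lazy satisfies
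\begin{gather}
\frac{\delta^2}{144\ln(6/\delta)}\le\Gamma\le\sqrt{32\delta}+(2\ln d+1)\delta .
\label{two}
\end{gather}
For $\Gamma>1/2$ the left inequality is trivial, since $\delta\le2$.
Zero-discord states are both lazy and disentangled
\cite{Ferraro2010,Xu2014a}. The hierarchy of Ref.~\cite{Xu2014a} therefore has
the approximate form shown in Figure 1, in all finite dimensions.

\begin{figure}[h]
\[
\begin{array}{ccccc}
\fbox{nearly zero-discord}&\Longrightarrow&\fbox{nearly lazy}&
\begin{array}{c}
\xrightarrow{\ \text{Proposition 6}\ }\\
\xleftarrow[\ \text{Proposition 2}\ ]{}
\end{array}&\fbox{pretty lazy}\\
\Downarrow&&&&\\[2mm]
\fbox{nearly disentangled}&&&&
\end{array}
\]
\caption{Approximate laziness, discord and entanglement. ``Nearly'' refers to
the trace norm. Only the arrow of Proposition 6 depends on the dimension,
through $\ln d$.}
\end{figure}

By Proposition 2, a pretty lazy disentangled state is also close to a state
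that is both lazy and disentangled. By Proposition 4, the left side of
Eq.~(\ref{two}) is optimal up to its constant. We have not determined the exact
leading constant of $\omega(\varepsilon)$. Proposition 3 confines it between
$2^{-1/2}\approx0.707$ and $3^{-1/4}\approx0.760$, and shows that the first
value is exact when the lazy state may be rescaled.

\begin{thebibliography}{99}
\bibitem{Horodecki2009} R. Horodecki, P. Horodecki, M. Horodecki, and
K. Horodecki, Rev. Mod. Phys. \textbf{81}, 865 (2009).
\bibitem{Modi2012} K. Modi, A. Brodutch, H. Cable, T. Paterek, and V. Vedral,
Rev. Mod. Phys. \textbf{84}, 1655 (2012).
\bibitem{Rosario2011} C. A. Rodr\'iguez-Rosario, G. Kimura, H. Imai, and
A. Aspuru-Guzik, Phys. Rev. Lett. \textbf{106}, 050403 (2011); arXiv:1004.5405.
\bibitem{Xu2014a} J. Xu, \emph{Lazy states, discordant states and entangled
states for 2-qubit systems}, arXiv:1401.4260.
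\bibitem{Xu2014b} J. Xu, \emph{What bipartite states are lazy},
arXiv:1402.0274.
\bibitem{Ferraro2010} A. Ferraro, L. Aolita, D. Cavalcanti, F. M. Cucchietti,
and A. Ac\'in, Phys. Rev. A \textbf{81}, 052318 (2010).
\bibitem{Hutter2012} A. Hutter and S. Wehner, Phys. Rev. Lett. \textbf{108},
070501 (2012).
\bibitem{Bravyi2007} S. Bravyi, Phys. Rev. A \textbf{76}, 052319 (2007).
\bibitem{VanAcoleyen2013} K. Van Acoleyen, M. Mari\"en, and F. Verstraete,
Phys. Rev. Lett. \textbf{111}, 170501 (2013).
\bibitem{Stottmeister2026} A. Stottmeister, \emph{Sharp quantum entropy mixing
rates and the operator layer cake theorem}, arXiv:2609.39814, Theorem 2(iii).
\bibitem{Lin1997} H. Lin, Fields Inst. Commun. \textbf{13}, 193 (1997).
\bibitem{Glebsky2010} L. Glebsky, \emph{Almost commuting matrices with respect
to normalized Hilbert--Schmidt norm}, arXiv:1002.3082.
\bibitem{Bansil2026} M. Bansil and I. Kachkovskiy, \emph{On almost commuting
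matrices with respect to the normalized Hilbert--Schmidt norm},
arXiv:2608.31000.
\bibitem{Connes1976} A. Connes, Ann. of Math. \textbf{104}, 73 (1976).
\bibitem{Vidick2021} T. Vidick, \emph{Almost synchronous quantum correlations},
arXiv:2103.02468.
\bibitem{Kwapien1970} S. Kwapie\'n and A. Pe\l czy\'nski, Studia Math.
\textbf{34}, 43 (1970).
\bibitem{Ioana2021} A. Ioana, \emph{Almost commuting matrices and stability for
product groups}, arXiv:2108.09589.
\bibitem{Fulton1991} W. Fulton and J. Harris, \emph{Representation Theory: A
First Course} (Springer, 1991), Sec. 5.2.
\bibitem{Lubotzky1994} A. Lubotzky, \emph{Discrete Groups, Expanding Graphs and
Invariant Measures} (Birkh\"auser, 1994), Secs. 4.3 and 4.4.
\bibitem{Alicki2004} R. Alicki and M. Fannes, J. Phys. A \textbf{37}, L55
(2004).
\bibitem{Winter2016} A. Winter, Commun. Math. Phys. \textbf{347}, 291 (2016).
\bibitem{Yang2026} T. H. Yang, \emph{Modular commutator as a robust topological
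invariant and approximate Markovianity}, arXiv:2609.09019.
\end{thebibliography}

\end{document}
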